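\documentclass[aps,prb,preprint,eqsecnum]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}

\title{Massive Spectators as Complex Zeros,\\
and Bands with Cubically Large Chern Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At an integral quantum Hall transition the massless Dirac fermions fix only
the jump of the Hall conductance $\sigma_{xy}$. The remainder is carried by
massive ``spectators''. For periodic lattice models with any number $N$ of
bands, any rational flux and any finite hopping range, we construct from
cofactors at the Fermi energy a trigonometric polynomial in one momentum whose
zeros play the role of these fermions. We prove that
$\sigma_{xy}=-\frac12\sum_\alpha\sgn\im k_\alpha$. Massless fermions are real
zeros and spectators are complex ones, and their number is at most of order
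$N^2$. The vortices of a single band, on which the earlier prescription rests,
can be far more numerous. We construct nearest-neighbor models with $N=2^J$
orbitals whose lowest band is nondegenerate and has a Chern number of modulus
at least $N^3/12$, and show that faster growth is impossible. The largest Chern
number is therefore of order $N^2$ for an insulator and of order $N^3$ for a
band isolated only by a direct gap.
\end{abstract}
\maketitle

\section{INTRODUCTION}

The Hall conductance of non-interacting electrons in a periodic planar system
is an integer, in units of $e^2/h$, when the Fermi level lies in a gap. This
integer is a Chern number \cite{tknn}. It can be counted by the vortices of a
Bloch function \cite{kohmoto} or by the edge states that cross the Fermi level
\cite{hatsugai,bulkedge}. It changes when the gap collapses \cite{hk}, and the
change is given by the Dirac fermions that become massless there
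\cite{oshikawa}. These fermions do not determine the conductance itself. The
effective theory must also contain spectators, which stay massive through the
transition \cite{haldane,cfw}.

Hatsugai, Kohmoto and Wu \cite{hkw} proposed to find the spectators by
assigning a fermion to each vortex at which an edge state meets a band. They
located the vortices with a $2\times2$ transfer matrix, and illustrated the
rule numerically for nearest-neighbor (NN) and next-nearest-neighbor (NNN)
hopping at flux $1/3$. Such a transfer matrix is not available for general
orbital content and hopping range. For two bands there is another rule, which
adds up the mass signs at the zeros of the off-diagonal matrix element
\cite{sticlet}. Arriagada Cort\'es and Juri\v{c}i\'c \cite{acj} recently wrote
this sum as a signature, and obtained the largest Chern numbers in an isotropic
two-band family through thirteenth neighbors. They ask how large a Chern number
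can be at given orbital content and range, and note that a replacement for
their formula is needed when there are more bands. In the standard multiband
constructions the Chern number grows linearly with the number $N$ of bands
\cite{layers,ub}.

Here we give a rule for any $N$ and any finite range. The fermions are the
zeros of one explicit polynomial, and no eigenvector or edge spectrum is
needed to write it down. Its degree is at most of order $N^2$. We then show
that a single band can carry of order $N^3$ vortices that no choice of gauge
removes, and that this order is optimal.

Section~\ref{sec:review} fixes the model and recalls the known facts that we
use. The polynomial is constructed and the rule is proved in
Sec.~\ref{sec:poly}. In Sec.~\ref{sec:trans} we identify the massless fermions
and the spectators, bound their number, and treat the NNN model.
Section~\ref{sec:cubic} contains the cubic law for a single band, and
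Sec.~\ref{sec:sum} discusses limitations and precedents.

\section{Dirac fermions, edge states and the Maslov index}
\label{sec:review}

Planar Dirac fermions with masses $m_\alpha$ have the Hall conductance
\cite{parity}
\begin{equation}
\sigma_{xy}=-\frac12\sum_\alpha\sgn m_\alpha .
\label{eq:dirac}
\end{equation}
We want to obtain this equation as an exact identity on the lattice.

Consider a square lattice with $n$ orbitals per site. The hamiltonian is
invariant under unit translations along $y$ and has period $q$ along $x$. This
covers flux $p/q$ in the Landau gauge, and ordinary crystals for $q=1$. A hop
spans at most $R$ columns and $R'$ rows. There are $N=nq\ge2$ bands.

At fixed $k=k_y$ we have an operator $h(k)=H(k)-E_F$ on a chain of columns
$m\in\mathbb Z$. On Bloch waves, $\psi_{m+q}=z\psi_m$ with $z=e^{i\theta}$, it
reduces to an $N\times N$ matrix $h(z,k)$ acting on the cell $0\le m<q$. We put
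$D=\det h(z,k)$, and call the model an insulator if $D\ne0$ for all real
$\theta$ and $k$.

We use the bulk-edge correspondence in the following form
\cite{hatsugai,bulkedge}. Restrict $h(k)$ of an insulator to a half line
$m\ge m_0$, and let $k$ increase by $2\pi$. Then $\sigma_{xy}$ is the number of
eigenvalues that cross zero downward minus the number that cross upward. This
fixes our orientation.

We also need the Maslov index \cite{maslov}. For a real Euclidean space $Y$,
give $Y\oplus Y$ the symplectic form
\begin{equation}
\omega(u,u')=a\cdot b'-b\cdot a',\qquad u=(a,b),\quad u'=(a',b').
\end{equation}
A subspace on which $\omega$ vanishes is called isotropic, and Lagrangian if
its dimension is $\dim Y$. Take $\dim Y$ vectors in an isotropic subspace, and
let $\Phi$ and $\Gamma$ be the real square matrices whose columns are their
$a$ and $b$ components. Then
\begin{equation}
(\Gamma-i\Phi)^T(\Gamma+i\Phi)=\Gamma^T\Gamma+\Phi^T\Phi ,
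\label{eq:gram}
\end{equation}
so the vectors are independent exactly when $\det(\Gamma+i\Phi)\ne0$. The
Maslov index $\mu(L)$ of a loop $L(k)$ of Lagrangian subspaces is the winding
number of $\det(\Gamma+i\Phi)/\det(\Gamma-i\Phi)$, computed in any basis of
$L(k)$. It has two standard properties.

(M1) Let $K(k)$ be a loop of linear maps with
$\omega(Ku,Ku')=-\omega(u,u')$. Then $\mu(KL)+\mu(L)$ is the same for all
loops $L$.

(M2) Let $L^0(k)$ be the subspace of $L(k)$ on which $a=0$, and suppose that it
is nonzero only at finitely many $k$. Then $|\mu(L)|\le\sum_k\dim L^0(k)$. If
the quadratic form $b\cdot\partial_ka$, evaluated on sections of $L$, is
nondegenerate on each $L^0(k)$, then $\mu(L)$ is the sum of its signatures.

\section{The spectator polynomial}
\label{sec:poly}

Let us mark the first orbital of each column $jq$ and call it $v_j$. Let $w$ be
the Bloch wave whose values on the cell $0\le m<q$ form the column $v_0$ of the
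adjugate of $h(z,k)$. Then
\begin{equation}
hw=D\sum_jz^j\delta_{v_j},\qquad w(v_j)=z^jD_1 ,
\label{eq:w}
\end{equation}
where $D_1$ is the principal minor with $v_0$ deleted. Both $D$ and $D_1$ are
real for real $\theta$ and $k$. A cofactor is a sum of products of $N-1$ hops,
so in column $m$ the wave $w$ contains only powers $z^j$ with
\begin{equation}
|jq-m|\le(N-1)R .
\label{eq:powers}
\end{equation}
To see this, write $\psi_m=z^{m/q}\tilde\psi_m$. Each matrix element then
contains only powers $z^{s/q}$ with $|s|\le R$.

The window $\Omega$ consists of the columns $0,\dots,R-1$. It contains
$r=\lceil R/q\rceil$ marked orbitals. Let $Y=\mathbb C^{nR}$ be the space of
amplitudes on $\Omega$, regarded as a real space with
$a\cdot b=\re\langle a,b\rangle$. Define
\begin{equation}
X=\{a\in Y:\ a(v_j)=\overline{a(v_{r-1-j})}\ \text{for }0\le j<r\},
\qquad d=\dim X=2nR-r ,
\end{equation}
and let $\Pi$ be the orthogonal projection on $X$.

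No hop jumps over the window. We may therefore write $h=h_-+h_+$, where $h_-$
lives on $m<R$, $h_+$ lives on $m\ge0$, and each contains one half of the block
$\Omega\times\Omega$. With $c=(r-1)/2$ we put
\begin{equation}
f(\theta)=e^{-ic\theta}\,w|_\Omega,\qquad
g(\theta)=\tfrac12\,\Pi\bigl[e^{-ic\theta}(h_-w-h_+w)|_\Omega\bigr].
\label{eq:fg}
\end{equation}
By Eq.~(\ref{eq:w}), $f(\theta)$ lies in $X$. Choose $d$ angles $\theta_s$,
distinct modulo $2\pi$. Let $\Phi$ and $\Gamma$ be the real $d\times d$
matrices with columns $f(\theta_s)$ and $g(\theta_s)$ in an orthonormal basis
of $X$. The spectator polynomial is
\begin{equation}
P(k)=\det\bigl[\Gamma(k)+i\Phi(k)\bigr].
\label{eq:P}
\end{equation}

This is a trigonometric polynomial of degree at most $M=dNR'$. If
$P\not\equiv0$, then $e^{iMk}P$, regarded as a polynomial of degree $2M$ in
$e^{ik}$, has $2M$ zeros $e^{ik_\alpha}$ on the Riemann sphere. We assign to
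each of them the mass
\begin{equation}
m_\alpha=\im k_\alpha .
\label{eq:mass}
\end{equation}
Zeros at $0$ and $\infty$ have $m_\alpha=+\infty$ and $-\infty$, and
$\sgn0=0$. Our rule is as follows.

{\em For every insulator with $P\not\equiv0$, Eq.~(\ref{eq:dirac}) holds
exactly with the masses (\ref{eq:mass}).}

We show in Sec.~\ref{sec:trans} that $P\not\equiv0$ can always be achieved by
an arbitrarily small change of the hoppings within the same range. The proof of
the rule compares two loops of Lagrangian subspaces. One is built from $f$ and
$g$, and the other from decaying solutions.

\subsection{The first loop}

We first claim that $f$ and $g$ contain only the $d$ frequencies
$-B,-B+1,\dots,B$ in $\theta$, where $B=(d-1)/2$. By Eq.~(\ref{eq:powers}),
the frequencies of $e^{-ic\theta}w$ are at most $B$ on $m<R$ and at least $-B$
on $m\ge0$. This proves the claim for $f$. Next put
\begin{equation}
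x_\pm=e^{-ic\theta}(h_\pm w)|_\Omega,\qquad
\zeta=\sum_{j=0}^{r-1}e^{i(j-c)\theta}\delta_{v_j}\in X,\qquad
x_-+x_+=D\zeta .
\label{eq:x}
\end{equation}
The frequencies of $x_-$ are at most $B$ and those of $x_+$ are at least $-B$.
On unmarked orbitals $g=x_-=-x_+$. On marked ones
\begin{equation}
2g(v_j)=x_-(v_j)-\overline{x_+(v_{r-1-j})}
=\overline{x_-(v_{r-1-j})}-x_+(v_j).
\end{equation}
In both cases one expression gives the upper limit and the other gives the
lower limit. Trigonometric interpolation now gives
\begin{equation}
u(\theta)\equiv\bigl(f(\theta),g(\theta)\bigr)
=\sum_{s=1}^dI_s(\theta)\,u(\theta_s)
\label{eq:interp}
\end{equation}
with real functions $I_s$. In particular, another choice of the $\theta_s$
only multiplies $P$ by a nonzero real constant.

We next show that
\begin{equation}
\omega\bigl(u(\theta),u(\theta')\bigr)=0 .
\label{eq:iso}
\end{equation}
The Wronskian across the left end of the window is
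\begin{equation}
W(\psi,\psi')=\langle\psi|_\Omega,(h_-\psi')|_\Omega\rangle
-\langle(h_-\psi)|_\Omega,\psi'|_\Omega\rangle .
\end{equation}
For Bloch waves with momenta $\theta$ and $\theta'=\theta+\delta$, Green's
identity on one cell reads
\begin{equation}
(1-e^{i\delta})\,W(\psi,\psi')
=\langle\psi,h\psi'\rangle_{\rm cell}-\langle h\psi,\psi'\rangle_{\rm cell}.
\label{eq:green}
\end{equation}
For $\psi=w(\theta)$ and $\psi'=w(\theta')$ the right side is the real number
$\beta=D_1(\theta)D(\theta')-D(\theta)D_1(\theta')$. Since
$g=\Pi x_--\frac12D\zeta$ and $f\in X$, we find
\begin{equation}
\omega\bigl(u(\theta),u(\theta')\bigr)
=\beta\,\re\frac{e^{-ic\delta}}{1-e^{i\delta}}
-\frac\beta2\,\zeta(\theta)\cdot\zeta(\theta').
\end{equation}
Each of the two terms equals $\beta\sin(r\delta/2)/[2\sin(\delta/2)]$. This
proves Eq.~(\ref{eq:iso}), and no gap was needed for it.

Let $L(k)\subset Y\oplus Y$ be the real span of all $u(\theta)$ and of
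$0\oplus X^\perp$. It is isotropic. By Eq.~(\ref{eq:gram}) it is Lagrangian
exactly when $P(k)\ne0$. Near a real zero of $P$ we can write
\begin{equation}
\Phi=\Phi_0T,\qquad\Gamma=\Gamma_0T ,
\label{eq:smith}
\end{equation}
with real analytic square matrices such that the pair $(\Phi_0,\Gamma_0)$ has
rank $d$ (the local Smith form). Thus $L$ extends to an analytic loop of
Lagrangian subspaces, and its index is the winding number of $P/\bar P$.
Factorizing $P$, we see that a zero contributes $+1$, $0$ or $-1$ according as
$e^{ik_\alpha}$ is inside, on or outside the unit circle. Hence
\begin{equation}
\mu(L)=\sum_\alpha\sgn m_\alpha .
\label{eq:muL}
\end{equation}

\subsection{The second loop}

Let $V_\pm(k)$ be the set of pairs $(\psi_\pm|_\Omega,\mp h_\pm\psi_\pm)$,
where $\psi_\pm$ is square summable on the half line of $h_\pm$ and
$h_\pm\psi_\pm$ is supported in $\Omega$. These are complex subspaces of
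$Y\oplus Y$. They are isotropic because $h_\pm$ is hermitian.

Suppose that $(a,b)$ is the difference of a vector of $V_+$ and a vector of
$V_-$. Let $\psi$ be equal to $\psi_-$ on $m<R$ and to $\psi_+$ on $m\ge R$.
Then
\begin{equation}
h\psi=-b-h_+a,\qquad
\psi_-=\psi|_{m<R},\qquad \psi_+=\psi|_{m\ge0}+a .
\end{equation}
Conversely, these equations produce such a decomposition of any $(a,b)$. Since
$h$ is invertible, they have exactly one solution. So $V_+$ and $V_-$ are
complementary Lagrangian subspaces, analytic in $k$ and continuous in the
hoppings.

A vector of $V_+$ with $a=0$ is the same thing as a zero mode $\psi$ of $h$
restricted to $m\ge R$. Differentiating $h_+\psi=-b$ and taking the inner
product with $\psi$ gives
\begin{equation}
b\cdot\partial_ka=\langle\psi,(\partial_kh)\psi\rangle .
\end{equation}
The eigenvalues of this form are the slopes of the edge states. By Sard's
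theorem, a small shift of $E_F$ makes all slopes at the Fermi level nonzero.
The shift changes neither $\mu(V_+)$ nor $\sigma_{xy}$. Each edge state spans
two real dimensions, so (M2) yields
\begin{equation}
\mu(V_+)=-2\sigma_{xy}.
\label{eq:muV}
\end{equation}

\subsection{Equality of the two indices}

Define $K(k)$ as multiplication by $i$ on $V_+$ and by $-i$ on $V_-$. It
reverses the sign of $\omega$, and $KV_+=V_+$. We shall prove that also
\begin{equation}
KL=L .
\label{eq:KL}
\end{equation}
Then (M1) gives $\mu(L)=\mu(V_+)$, and the rule follows from
Eqs.~(\ref{eq:muL}) and (\ref{eq:muV}).

Fix $k$, and let $L$ denote the span defined above, whatever its dimension.
Assume first that all the longest hopping blocks $h_{m,m+R}$ are invertible.
Then the extreme powers $z^{\pm nR}$ occur in $D$, and
$\mathcal A=\mathbb C[z,z^{-1}]/(D)$ has dimension $2nR$. The operation
$p^*(z)=z^{r-1}\overline{p(1/\bar z)}$ is a conjugation on $\mathcal A$. Call a
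linear functional $\ell$ on $\mathcal A$ real if
$\ell(p^*)=\overline{\ell(p)}$.

Applying any $\ell$ to the components of $w$, we obtain by Eq.~(\ref{eq:w}) a
solution $\psi=\ell(w)$ of $h\psi=0$. Its boundary data are
\begin{equation}
y(\ell)=\bigl(\psi|_\Omega,(h_-\psi)|_\Omega\bigr)
=\bigl(\psi|_\Omega,-(h_+\psi)|_\Omega\bigr).
\end{equation}
We claim that $L$ is the set of all $y(\ell)$ with $\ell$ real. For such an
$\ell$, Eq.~(\ref{eq:interp}) gives
\begin{equation}
(1\oplus\Pi)\,y(\ell)=\sum_s\ell(z^cI_s)\,u(\theta_s).
\end{equation}
The polynomials $z^cI_s$ are self-conjugate. They span the powers
$z^{r-nR},\dots,z^{nR-1}$, which are independent in $\mathcal A$. So the
coefficients $\ell(z^cI_s)$ are real and can be prescribed freely.

The real functionals for which all these coefficients vanish form a space of
dimension $r$, which $y$ maps into $0\oplus X^\perp$. Since $\dim X^\perp=r$,
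it remains to check that this map is injective. Suppose that $y(\ell)=0$, so
that $\ell(z^cx_-(v_j))=0$. The polynomial $z^cx_-(v_j)$ has no power above
$z^{nR-1}$. By Eq.~(\ref{eq:x}), its terms below $z^{r-nR}$ are those of
$z^jD$. Taking $j=r-1,\dots,0$ in turn, we find $\ell(z^{j-nR})=0$. Thus $\ell$
annihilates $2nR$ consecutive powers and is zero. This proves the claim.

Now $D$ has no zero on $|z|=1$. Hence $\mathcal A$ is the direct sum of a part
belonging to the zeros inside the circle and a part belonging to those outside,
and the conjugation exchanges the two. Write
$\ell=\ell_{\rm in}+\ell_{\rm out}$ accordingly. The solution
$\ell_{\rm in}(w)$ decays to the right and $\ell_{\rm out}(w)$ decays to the
left. Therefore
\begin{equation}
Ky(\ell)=y(i\ell_{\rm in}-i\ell_{\rm out}).
\end{equation}
If $\ell$ is real, so is $i\ell_{\rm in}-i\ell_{\rm out}$. This proves
Eq.~(\ref{eq:KL}) under our assumption.

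It follows that $\omega(Ku,u')=0$ for any two of the vectors spanning $L$. This
identity is continuous in the hoppings, so it holds without the assumption.
Where $L$ is Lagrangian it implies $KL=L$, and the extension across the real
zeros of $P$ inherits this property. The proof is complete.

\section{Massless fermions and spectators at a transition}
\label{sec:trans}

Let $h$ depend smoothly on a parameter $\eta$. Suppose that at $\eta=0$ the
gap closes at finitely many points $(\theta_i^*,k_i^*)$, each with two zero
modes. On these modes let $h=\xi_0+\bm\xi\cdot\bm\tau$ to first order. Here
$\bm\tau$ are Pauli matrices, and $\xi_0$ and $\bm\xi$ are linear in
$(\theta-\theta_i^*,k-k_i^*,\eta)$. We assume that $|\xi_0|<|\bm\xi|$ away from
the origin, so that the model is an insulator for small $\eta\ne0$. The Dirac
mass of the cone has the sign of $\chi_i\eta$, where
\begin{equation}
\chi_i=\sgn\frac{\partial(\xi_1,\xi_2,\xi_3)}{\partial(\theta,k,\eta)} .
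\end{equation}
The masses (\ref{eq:mass}) agree with this in the following sense.

{\em At $\eta=0$ each $k_i^*$ is a zero of $P$. If this zero is simple, it
acquires the mass $m_i=\kappa_i\chi_i\eta+O(\eta^2)$ with $\kappa_i>0$. If all
the $k_i^*$ are distinct simple zeros and $P$ has no other real zero at
$\eta=0$, then for small $\eta\ne0$}
\begin{equation}
\sigma_{xy}=-\frac12\sgn\eta\sum_i\chi_i
-\frac12\sum_{\rm spectators}\sgn m_\alpha ,
\label{eq:match}
\end{equation}
{\em where the spectators are the non-real zeros of $P$ at $\eta=0$.}

To prove this, choose orthonormal zero modes with $\psi_1(v_0)=\alpha\ge0$ and
$\psi_2(v_0)=0$. Let $\gamma$ be the product of the nonzero eigenvalues. The
adjugate vanishes at the cone, $D$ vanishes to second order, and to first order
\begin{equation}
w=\gamma\alpha\bigl[(\xi_0-\xi_3)\psi_1-(\xi_1+i\xi_2)\psi_2\bigr].
\end{equation}
Letting $\delta\to0$ in Eq.~(\ref{eq:green}), we get
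$W(\psi,\psi')=i\langle\psi,(\partial_\theta h)\psi'\rangle_{\rm cell}$ for two
zero modes at the same momentum. Therefore, at the cone,
\begin{equation}
\omega(\partial_ku,\partial_\eta u)
=-\im\langle\partial_kw,(\partial_\theta h)\partial_\eta w\rangle
=\gamma^2\alpha^2\,
\frac{\partial(\xi_1,\xi_2,\xi_3-\xi_0)}{\partial(\theta,k,\eta)} .
\label{eq:jac}
\end{equation}
Since $|\xi_0|<|\bm\xi|$, this Jacobian has the sign $\chi_i$.

Now choose $\theta_1=\theta_i^*$, and let $Z_1,\dots,Z_d$ be the columns of
$\Gamma+i\Phi$. At the cone $Z_1=0$, so $P=0$. If the zero is simple, then
$\alpha\ne0$ and the Gram determinant $G$ of $Z_2,\dots,Z_d$ is positive. The
product $\overline{\partial_kP}\,\partial_\eta P$ is the determinant of the
inner products between $(\partial_kZ_1,Z_2,\dots,Z_d)$ and
$(\partial_\eta Z_1,Z_2,\dots,Z_d)$. The imaginary part of each inner product
is $-\omega$ of the corresponding vectors. By Eq.~(\ref{eq:iso}) and its
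derivatives, all entries except the first are real. The zero therefore moves
according to
\begin{equation}
\im\frac{dk}{d\eta}=-\im\frac{\partial_\eta P}{\partial_kP}
=\frac{G\,\omega(\partial_ku,\partial_\eta u)}{|\partial_kP|^2},
\end{equation}
which has the sign $\chi_i$. The non-real zeros keep their signs for small
$\eta$, and Eq.~(\ref{eq:match}) follows.

\subsection{The number of fermions}

The rule uses $2M\le4nNRR'$ fermions. A slightly better bound on their net
number follows from $S(k)=\det\Phi(k)$.

We first exhibit, for each $n$, $q$ and $R$, a model with $S\ne0$. Let
$g_0=\gcd(R,q)$. Divide the chain into disconnected molecules. Molecule $j$ is
a path of $N$ orbitals that starts at $v_j$ and visits the columns
\begin{equation}
jq-iR+\lfloor ig_0/N\rfloor,\qquad i=0,\dots,N-1 .
\end{equation}
Each residue modulo $q$ occurs $n$ times in this list, so the molecules can be
made to use every orbital once. Give them on-site energy $3$ and hopping $-1$.
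The inverse of such a path matrix has positive entries, so on molecule $j$ each
component of $w$ is a nonzero constant times $z^j$.

For $0\le j<nR$ the molecule starts in a column $\ge0$, ends in a column
$\le R-1$, and takes steps of length at most $R$. Hence it meets $\Omega$. As
$\Omega$ has $nR$ orbitals, each of these molecules contains exactly one of
them, and the marked ones belong to $j<r$. The components of $f$ are thus
nonzero multiples of $e^{i(j-c)\theta}$ with $0\le j<nR$. Its $d$ real
coordinates are independent functions of $\theta$, and so $S\ne0$.

Call this model $h_{\rm mol}$. Since $S$ is a homogeneous polynomial in $h$,
it does not vanish identically for $h+\epsilon h_{\rm mol}$, except at finitely
many $\epsilon$. By Eq.~(\ref{eq:gram}) the same is true of $P$, as promised in
Sec.~\ref{sec:poly}.

We may therefore assume $S\not\equiv0$ without changing $\sigma_{xy}$. Apply
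(M2) to the part of $L$ in $X\oplus X$. In Eq.~(\ref{eq:smith}) the nullity of
$\Phi_0$ at a point is at most the order of the zero of $S$ there. The degree
of $S$ is at most $d(N-1)R'$. Hence every insulator obeys
\begin{equation}
|\sigma_{xy}|\le\bigl(2nR-\lceil R/q\rceil\bigr)(N-1)R' .
\label{eq:bound}
\end{equation}
For $q=1$ the right side is $(N-1)(2N-1)RR'$. For $n=1$ the bound leaves at
most $2(2R-1)R'$ solutions of the Diophantine equation \cite{dana}, whatever
the flux.

For coprime $R$ and $q$ the order of Eq.~(\ref{eq:bound}) cannot be improved.
The NN Hofstadter chain at flux $1/N$, with $N\ge3$, has an open gap with
$|\sigma_{xy}|=\lfloor(N-1)/2\rfloor$ \cite{tknn,opengaps}. Place its site $i$
(mod $N$) in every column $m\equiv iR$ (mod $q$), join it to site $i+1$ in
column $m+R$, and replace $k$ by $R'k$. This gives $nR$ disjoint chains, with
$|\sigma_{xy}|=nRR'\lfloor(N-1)/2\rfloor$ in total.

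\subsection{The NNN model}

For $n=R=1$ we have $d=1$. Write $a_m=h_{mm}$ and $b_m=h_{m,m+1}$, and let
$\Delta_{i,j}$ be the determinant of $h$ on the sites $i,\dots,j$. Then
\begin{equation}
P=\tfrac12\bigl(|b_0|^2\Delta_{2,q-1}-|b_{q-1}|^2\Delta_{1,q-2}\bigr)
+i\Delta_{1,q-1}.
\label{eq:Pjacobi}
\end{equation}
The equation $\im P=0$ is the edge-state condition of Ref.~\cite{hkw}.

Here the conditions on the zeros in Eq.~(\ref{eq:match}) hold automatically,
at every rational flux. Indeed,
\begin{equation}
D=a_0\Delta_{1,q-1}-|b_0|^2\Delta_{2,q-1}-|b_{q-1}|^2\Delta_{1,q-2}
+2\re(b_*z),\qquad |b_*|=\prod_{m=0}^{q-1}|b_m| .
\end{equation}
If $\Delta_{1,q-1}=0$, Jacobi's identity for minors gives
$\Delta_{2,q-1}\Delta_{1,q-2}=\prod_{m=1}^{q-2}|b_m|^2$. So at a real zero of
$P$ we have $D=\pm2|b_*|+2\re(b_*z)$, and the gap closes. Conversely, at a cone
$D$ is a nonzero trigonometric polynomial of degree one in $\theta$ with a
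double zero. There is then only one cone at that $k$, and all $b_m$ are
nonzero. The two zero modes span all solutions of the recursion, so
$\alpha\ne0$. Equation~(\ref{eq:jac}) then shows that $\partial_kP\ne0$.

As an example take flux $1/3$, NN hopping $1$ and NNN hopping $t_d$ \cite{hkw}:
\begin{equation}
a_m=-2\cos\Bigl(k-\frac{2\pi m}3\Bigr)-E_F,\qquad
b_m=-1-2t_d\cos\Bigl(k-\frac{(2m+1)\pi}3\Bigr).
\end{equation}
Equation~(\ref{eq:Pjacobi}) gives
\begin{eqnarray}
\re P&=&\sqrt3\,\sin k\,
\bigl[(4t_d-2t_d^2E_F)\cos k+1+3t_d^2-2t_dE_F\bigr],\nonumber\\
\im P&=&4(1-t_d^2)\cos^2k+(4t_d-2E_F)\cos k+E_F^2-4 .
\end{eqnarray}
The second gap closes at $t_d=2-\sqrt3\approx0.26795$ and $E_F=2\sqrt3-2$.
There
\begin{equation}
P=8\sqrt3\,t_d\Bigl(\cos k+\frac12\Bigr)\sin\frac k2
\Bigl(3t_d\cos\frac k2-2i\sin\frac k2\Bigr).
\end{equation}
We read off three massless fermions, at $k=0$ and $\pm2\pi/3$, and one
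spectator with $m=-2\,{\rm artanh}(3t_d/2)$. (The zeros at $e^{ik}=0$ and
$\infty$ cancel.) The three cones are related by magnetic translations and have
the same $\chi_i$. Hence $\sigma_{xy}=\frac12\mp\frac32$, that is, $-1$ or $2$.
Up to the orientation convention, this is the fermion content found numerically
in Ref.~\cite{hkw}.

\section{Vorticities of a single band}
\label{sec:cubic}

The Chern number $C$ of a band is the total vorticity of one component of its
Bloch function \cite{kohmoto}. It is defined as soon as the band is separated
from the others at each momentum, even if the bands overlap in energy. One
might expect a quadratic bound like Eq.~(\ref{eq:bound}) to hold for it too.
This is false. Let $q=1$.

{\em For every $N=2^J$ there is an $N$-orbital model with NN hopping whose
lowest band is nondegenerate at every momentum and has $|C|\ge N^3/12$. For all
$N\ge2$ and $R,R'\ge1$, the largest Chern number $C_{\max}$ of a group of bands
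isolated by direct gaps satisfies}
\begin{equation}
\frac1{48}\,N^3RR'\le C_{\max}\le4(N-1)^3RR' .
\label{eq:cubic}
\end{equation}

We build the model from $J$ spins one-half with widely separated energy scales.
Each new spin doubles $N$ and multiplies the number of Dirac points by eight.
Half of these points have the wrong chirality, so we must also find a mass term
that is correlated with the chirality.

\subsection{Multiplying the Dirac points}

On the unit sphere consider the pair of quadratic polynomials
\begin{equation}
Q(\bm\nu)=\bigl(16\nu_x^2-(5\nu_z-3)^2,\ \ 16\nu_y^2-(5\nu_z-3)^2\bigr).
\end{equation}
The map $\bm\nu\mapsto(4\nu_x,4\nu_y,5\nu_z-3)/(5-3\nu_z)$ is a diffeomorphism
of the sphere. It takes the zeros of $Q$ to the eight points
$(s_1,s_2,s_3)/\sqrt3$ with $s_i=\pm1$. These zeros are nondegenerate, and
their index is $s_1s_2s_3$ up to a common sign. All eight have $\nu_z>0$,
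because the equator is mapped to the height $-3/5<-1/\sqrt3$.

For $\lambda>0$ define vector fields on the Brillouin zone by
\begin{equation}
\bm a_1=(\sin\theta,\sin k,\lambda),\qquad
\bm\nu_j=\frac{\bm a_j}{|\bm a_j|},\qquad
\bm a_{j+1}=|\bm a_j|\,\bigl(Q(\bm\nu_j),\lambda\bigr).
\label{eq:rec}
\end{equation}
By a Dirac point we mean a common zero of the first two components of
$\bm a_J$. For $J\ge2$ this is a point at which $\bm\nu_{J-1}$ is one of the
eight zeros of $Q$.

We count these points by working backward, with $J$ fixed and $\lambda$ small.
Let $\bm\nu$ be close to a zero of $Q$, so that $\nu_z$ is positive and bounded
away from zero. The equation $\bm\nu_{j+1}=\bm\nu$ is equivalent to
\begin{equation}
Q(\bm\nu_j)=\lambda\,(\nu_x,\nu_y)/\nu_z .
\end{equation}
It has exactly eight solutions $\bm\nu_j$, one near each zero of $Q$. In the
same way $\bm\nu_1=\bm\nu$ has exactly four solutions, one near each point with
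$\theta,k\in\{0,\pi\}$. Thus there are exactly $4\cdot8^{J-1}$ Dirac points.
They are nondegenerate, and are labeled by one of these four points together
with $J-1$ zeros of $Q$. By the chain rule the index of a Dirac point is, up to
a sign common to all of them,
\begin{equation}
\chi=\sgn(\cos\theta\cos k)\prod_{j=1}^{J-1}(s_1s_2s_3)_j .
\end{equation}

\subsection{Choosing the mass}

Let $\rho=e^{2\pi i/3}$, and define the complex functions
\begin{equation}
\Lambda_0=1+\frac{i\sqrt3}2(\cos k-\cos\theta),\qquad
\Lambda(\bm\nu)=4\nu_x+\frac{i\sqrt3}2(4\nu_y-5\nu_z+3).
\end{equation}
At a zero of $Q$, $\Lambda$ is a positive multiple of
$s_1+i\sqrt3(s_2-s_3)/2$. This expression is odd in $(s_1,s_2,s_3)$, and at the
four points with $s_1s_2s_3=1$ it takes the values $1$, $1$, $2\rho$ and
$2\rho^2$. Likewise $\Lambda_0$ equals $1$ at the two points with
$\cos\theta\cos k=1$, and equals $-2\rho$ and $-2\rho^2$ at the other two.
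Hence, as $\lambda\to0$, the value of
\begin{equation}
\Xi=\Lambda_0\prod_{j=1}^{J-1}\Lambda(\bm\nu_j)
\end{equation}
at each Dirac point tends to a positive multiple of $\chi\rho^l$, where the
integer $l$ depends on the point.

Of the three numbers $\re\rho^{l+b}$ with $b=0,1,2$, one is positive and two
are negative, whatever $l$ may be. So for small $\lambda$ every Dirac point
satisfies
\begin{equation}
\sum_{b=0}^2\chi\,\sgn\re(\rho^b\,\Xi)=-1 .
\label{eq:three}
\end{equation}
Now replace the third component of $\bm a_J$ by $\re(\rho^b\Xi)$. The new
$\bm a_J$ vanishes nowhere. Up to a common sign, the degree of
$\bm\nu_J=\bm a_J/|\bm a_J|$ is $\frac12\sum\chi\sgn\re(\rho^b\Xi)$, summed
over the Dirac points \cite{sticlet}. By Eq.~(\ref{eq:three}), at least one of
the three choices of $b$ gives
\begin{equation}
|\deg\bm\nu_J|\ge\frac12\cdot\frac{4\cdot8^{J-1}}3=\frac{N^3}{12}.
\label{eq:deg}
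\end{equation}
We fix this $b$ and $\lambda$. The maps $\bm\nu_1,\dots,\bm\nu_{J-1}$ stay in
the upper hemisphere and have degree zero.

\subsection{The hamiltonian}

Using $1=\bm\nu\cdot\bm\nu$ for the constant terms, we can write on the sphere
\begin{equation}
\bigl(Q(\bm\nu),\lambda\bigr)=\sum_{l=x,y,z}\nu_l\,\bm T_l(\bm\nu),
\end{equation}
with real affine vector functions $\bm T_l$. Let $\bm\tau_j$ be the Pauli
matrices of spin $j$, and define
\begin{equation}
\bm A_1=(\sin\theta,\sin k,\lambda),\qquad
\bm A_{j+1}=\sum_{l}A_{j,l}\,\bm T_l(\bm\tau_j).
\end{equation}
Replace the third component of $\bm A_J$ by the hermitian part of
$\rho^b\Lambda_0\prod_{j<J}\Lambda(\bm\tau_j)$. The components of $\bm A_j$ are
hermitian and act on the first $j-1$ spins. Let $\Psi_j$ be the product state
in which spins $1,\dots,j$ point along $\bm\nu_1,\dots,\bm\nu_j$. By induction
from Eq.~(\ref{eq:rec}), the expectation value of $\bm A_j$ in $\Psi_{j-1}$ is
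exactly $\bm a_j$. The model is $H_J$, where
\begin{equation}
H_j(\theta,k)=-\sum_{i=1}^j\epsilon_i\,\bm A_i\cdot\bm\tau_i,
\qquad\epsilon_i>0 .
\label{eq:model}
\end{equation}
Its entries are affine in $\sin\theta$, $\cos\theta$, $\sin k$ and $\cos k$, so
it has only NN hopping.

We claim that the $\epsilon_i$ can be chosen so that the lowest level of $H_j$
is everywhere simple, with a projector uniformly as close as we wish to the
projector on $\Psi_j$. For $j=1$ the two are equal. Assume the claim for $j-1$,
and call the ground state $\psi$. Then $\langle\psi,\bm A_j\psi\rangle$ is
close to $\bm a_j$ and vanishes nowhere. When spin $j$ is added with
$\epsilon_j=0$, the lowest level is a doublet. It is separated from the other
levels by a uniform direct gap, since the Brillouin zone is compact. Degenerate
perturbation theory gives on this doublet, apart from a scalar,
\begin{equation}
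-\epsilon_j\langle\psi,\bm A_j\psi\rangle\cdot\bm\tau_j+O(\epsilon_j^2),
\end{equation}
uniformly in the momentum. For small $\epsilon_j$ the doublet splits
everywhere. Its lower state tends to $\psi$ times a spin pointing along
$\langle\psi,\bm A_j\psi\rangle$. This proves the claim.

Projectors at a distance less than one have the same Chern number. That of
$\Psi_J$ is $\pm\sum_j\deg\bm\nu_j$, so Eq.~(\ref{eq:deg}) gives
$|C|\ge N^3/12$.

The substitution $(\theta,k)\to(R\theta+R'k,R\theta-R'k)$ produces a model with
ranges $R$ and $R'$, and multiplies $|C|$ by $2RR'$. For general $N$ we take
$N/2<2^J\le N$ and add decoupled orbitals of high energy. This proves the lower
bound in Eq.~(\ref{eq:cubic}).

\subsection{The upper bound}

Level crossings of hermitian matrices have codimension three. After adding a
small generic constant matrix, we may therefore assume that all bands $E_b$,
with Bloch functions $\psi_b$, are nondegenerate. We also shift the energy so
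that all $E_b$ are positive. By Sard's theorem, for a generic constant vector
$v$ all zeros of the functions $\langle\psi_b,v\rangle$ are nondegenerate.
These are the vortices. Their total vorticity over all bands is zero, so $|C|$
for any group of bands is at most half their total number.

Consider again a column of the adjugate, now at a variable energy:
\begin{equation}
w(\theta,k,E)={\rm adj}(H-E)\,v
=\sum_b\psi_b\,\langle\psi_b,v\rangle\prod_{b'\ne b}(E_{b'}-E).
\end{equation}
It vanishes at a vortex of band $b$ when $E=E_b$. Its differential there has
real rank three. Indeed, its component along $\psi_b$ is a nonzero multiple of
$d\langle\psi_b,v\rangle$, and the orthogonal part is a nonzero vector times
$d(E_b-E)$. Thus every vortex is a nondegenerate common zero of three generic
real combinations of the components of $\re w$ and $\im w$.

These combinations are Laurent polynomials in $(e^{i\theta},e^{ik},E)$. Their
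exponents lie in a pyramid of height $N-1$ over a rectangle of area
$4(N-1)^2RR'$. By Kushnirenko's theorem \cite{kush}, three such polynomials
have at most $3!$ times the volume of the pyramid nondegenerate common zeros
with nonzero coordinates. This number is $8(N-1)^3RR'$, and the upper bound in
Eq.~(\ref{eq:cubic}) follows.

\section{Summary and Discussion}
\label{sec:sum}

We have shown that the Dirac formula (\ref{eq:dirac}) is exact on the lattice
when the fermions are taken to be the zeros of the polynomial (\ref{eq:P}). The
massless fermions of a plateau transition are real zeros, and the spectators
are the non-real ones. At fixed range, of order $N^2$ fermions always suffice.
A single band can instead have of order $N^3$ vortices in every gauge. By
Eq.~(\ref{eq:bound}), for large $N$ such a lowest band must overlap the next
one in energy. No deformation within the same range can make it insulating
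without closing the direct gap.

Some limitations should be stated. The individual masses (\ref{eq:mass}) depend
on the marked orbital and on the unit of energy, much as the positions of
vortices depend on the gauge. Only the net number of spectators is physical.
Outside the class $n=R=1$, the conditions on the real zeros in
Eq.~(\ref{eq:match}) must be checked in the model at hand, although the rule of
Sec.~\ref{sec:poly} does not need them. We have not determined the optimal
constants in Eqs.~(\ref{eq:bound}) and (\ref{eq:cubic}). The direct gap of the
model (\ref{eq:model}) is very small, and we have not optimized it.

Several ingredients have precedents. The expression (\ref{eq:muV}) of the edge
invariant as a Maslov index of decaying solutions is known \cite{asv}. Those
solutions depend on $k$ through the roots of $D$, and the point of
Eq.~(\ref{eq:KL}) is that they can be traded for polynomial data. The quantity
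$\beta/(1-e^{i\delta})$ behind Eq.~(\ref{eq:iso}) is a Bezoutian, familiar from
the classical theory of root location \cite{krein}. For two bands,
Eq.~(\ref{eq:bound}) reads $|\sigma_{xy}|\le3RR'$. This is an inequality of
Petrovskii-Oleinik type \cite{po}, and it agrees with the maxima $3$ and $12$
found for $R=R'=1$ and $2$ in Ref.~\cite{acj}. For $n=R=R'=1$ it is the window
$|\sigma_{xy}|<q$ suggested by numerical work on Hofstadter models
\cite{window}.

\end{document}
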